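\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\m}{\mathbf{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{\bar\theta}

\begin{document}

\title{Efficient networks for social learning with Brownian signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bayesian agents on a connected undirected network who try to learn whether a state is High or Low. In every period each agent observes a private Brownian signal, whose precision may vary across agents, and the past actions of her neighbors. She then takes the action that is more likely to match the state. The probability of an error decays exponentially, at a rate called the speed of learning.

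We show that the speed depends on the network, and we characterize the networks on which it is as high as possible. An explicit function of the precisions bounds the speed under any strategies. Bayesian agents attain this bound for every profile of precisions if and only if the diameter of the network is at most two. On every other network there is a profile under which two equally informed agents learn at exactly the speed at which each would learn alone.

We give two applications: (a) we find the value of a link when two agents are well informed, and (b) we show that a poor network can reduce the speed by a factor arbitrarily close to four, and by no more.
\end{abstract}

\maketitle

\section{Introduction}

Consider a group of hospitals, each of which must decide, month after month, which of two treatments to prescribe. A few of them run large trials, while the others treat too few patients to learn much on their own. The data are confidential, but every hospital sees what its partners prescribe. Two research hospitals that reach opposite conclusions would both gain from knowing that they disagree. If they are not in direct contact, this news has to be carried by the decisions of the hospitals that lie between them. The same is true of traders who watch each other's positions, and of firms that watch the technologies adopted by their suppliers.

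In the standard model of this situation, long-lived Bayesian agents repeatedly receive private signals about a fixed state and observe the actions of their neighbors. Everybody eventually learns the state, and the quantity of interest is the \emph{speed of learning}, the exponential rate at which the probability of an error vanishes.

Harel, Mossel, Strack and Tamuz (2021) bounded the speed of myopic agents who all observe each other, by estimating the probability of a long wrong consensus. Huang, Strack and Tamuz (2024) proved a bound that holds on every strongly connected network, for forward-looking agents whose signals need not be identically distributed. Brandl (2025) proved a bound that holds for arbitrary strategies, and showed that a planner can approach it in large groups. For agents who all observe each other, Rospuskova (2026) and Liu (2026) showed that a group learns faster than a single agent. Liu also found the exact speed for symmetric binary signals, and showed that no other network improves it for everyone.

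None of these bounds distinguishes between strongly connected networks. Huang, Strack and Tamuz ask how the speed depends on the structure of the network. As far as we know, it has not been determined whether it depends on it at all, or whether two equally informed agents always gain from being connected.\footnote{Without strong connectivity the network does matter; see Harel et al.\ (2021) on one-way observation. In a model in which each agent receives a single signal, Mossel, Sly and Tamuz (2015) show that the network affects whether a large society learns the state.}

In this paper we answer these questions for myopic agents on undirected networks, with Gaussian signals of arbitrary precisions. We compute the highest speed that any strategies can give to all the agents. We then prove that Bayesian agents attain it for every profile of precisions \emph{if and only if the diameter of the network is at most two}. When the diameter is larger, the failure can be complete. A line may contain any number of well-informed agents, and still learn at exactly the speed of one of them in isolation.

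The reason for the failure is that disagreement can remain hidden. Suppose that two equally informed agents keep taking opposite actions, and that they are separated by two uninformed agents. Each intermediary knows of the disagreement. Her news from the nearer side is one period fresher, and so she rationally follows that side. Each informed agent then sees nothing but an echo of her own action. At distance two this is impossible, because a common neighbor cannot echo both. We also show, on a line with four agents, that the slowdown persists when the intermediaries have signals of their own.

Our main tool has a parallel in the analysis of L\'evy bandits by Cohen and Solan (2009). They rewrite a cut-off rule for the posterior as a time-dependent cut-off for the decision maker's own process, evaluate it under each state separately, and obtain powers of the odds ratio. In their problem the cut-off is moved by jumps of the payoff process. Here it is moved by the actions of the neighbors, in a way that we cannot compute. Where they have an explicit formula, we prove a power inequality that holds for every cut-off (Lemma \ref{run}). The factorization behind Lemma \ref{cutoff} was used by Kanoria and Tamuz (2013) and Harel et al.\ (2021), and the proof of Proposition \ref{barrier} refines the first-defection argument of Brandl (2025).

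Section 2 presents the model and states the results, Section 3 lists some open questions, and Section 4 contains the proofs.

\section{The model and the main results}

\subsection{Reminder about Brownian Signals}
The state $\theta$ is High ($H$) or Low ($L$), with equal probabilities. We denote the other state by $\bt$, and the probability and expectation given $\theta$ by $P_\theta$ and $E_\theta$.

Suppose that an agent observes, at times $t=1,2,\dots$, a Brownian motion with drift $\mu_\theta$ and standard deviation $\sigma$. Her observations are summarized by their log-likelihood ratio $X_t=\xi_1+\dots+\xi_t$ of $H$ against $L$. The steps $\xi_s$ are independent, with law $N(m,2m)$ under $H$ and $N(-m,2m)$ under $L$, where $m:=(\mu_H-\mu_L)^2/2\sigma^2$. We call $m$ the \emph{precision} of the signal. For every real $\lambda$,
\begin{equation}\label{mgf}
E_L\big[e^{\lambda X_t}\big]=e^{-\lambda(1-\lambda)mt}.
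\end{equation}
An agent who is alone follows the sign of $X_t$. She errs with probability at most $\frac12e^{-mt/4}$, and the exponent $m/4$ is exact.

\subsection{Learning on a Network}
There are $n$ agents, located at the vertices of a connected undirected graph $G$. Agent $i$ privately observes a process $(X^i_t)$ with precision $m_i\ge0$, and these processes are independent given the state. If $m_i=0$ then $X^i\equiv0$, and we call the agent \emph{uninformed}. We assume that the profile $\m=(m_1,\dots,m_n)$ is not zero.

In period $t$ agent $i$ knows $X^i_1,\dots,X^i_t$ and the actions of her neighbors in all earlier periods. We denote this information by $\F^i_t$. A \emph{strategy} specifies an action $a^i_t\in\{H,L\}$ as a function of this information. Except in Proposition \ref{barrier}, the agents are Bayesian and myopic: $a^i_t$ is the state that is more likely given $\F^i_t$. Ties are broken by a commonly known deterministic rule, which may depend on the observed actions. An informed agent is almost surely never tied, and our results hold for every such rule.

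Let $e^i_t:=P(a^i_t\ne\theta)$. The \emph{speed} of agent $i$ is $\liminf_{t\to\infty}-\frac1t\log e^i_t$. A myopic agent could copy a past action that she observed, or follow her own signals. Therefore
\begin{equation}\label{imitation}
e^i_{t+1}\le e^j_t\ \text{ if $j=i$ or $j$ is a neighbor of $i$},\qquad P_\theta(a^i_t\ne\theta)\le e^{-m_it/4}.
\end{equation}
The first inequality is the imitation principle (Gale and Kariv (2003), Huang et al.\ (2024)). It implies that all the agents have the same speed, which we denote by $\rho(G,\m)$. By the second inequality, $\rho(G,\m)\ge\max_im_i/4$.

\subsection{The Efficient Networks}
Let $R=R(\m)$ be the solution of
\begin{equation}\label{R}
R=\sum_{i=1}^n\big(\sqrt{m_i}-\sqrt R\big)_+^2 .
\end{equation}
The right-hand side is continuous and non-increasing in $R$, positive at $0$, and zero at $\max_im_i$. Hence the solution is unique, and $0<R<\max_im_i$. We call agent $i$ \emph{active} if $m_i>R$. Only the active agents contribute to the sum. If $k$ agents have precision $m$ and the others are uninformed, then
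\begin{equation}\label{Rk}
R=\frac{k}{(1+\sqrt k)^2}\,m,
\end{equation}
which is the bound of Harel et al.\ (2021) for $k$ myopic agents who observe each other. Our first result is that $R$ limits every strategy profile.

\begin{prop}\label{barrier}
Consider any network and any strategies. If the speed of every agent is at least $R$, then $-\frac1t\log e^i_t\to R$ for every $i$. In particular, no strategies give all the agents a speed higher than $R$, and $\rho(G,\m)\le R(\m)$.
\end{prop}

We call $G$ \emph{efficient} if $\rho(G,\m)=R(\m)$ for every profile $\m$. On such a network a planner who dictates the strategies cannot increase the speed of the slowest agent, even if she may also redesign the network. The main result of the paper is the following.

\begin{thm}\label{main}
A connected undirected network is efficient if and only if its diameter is at most two.
\end{thm}

Each direction follows from a more precise statement. For the first, only the distances between active agents matter.

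\begin{thm}\label{two}
Suppose that every two active agents are at distance at most two. Then there is a constant $C$ such that $e^i_t\le Ct^{n/2}e^{-Rt}$ for every $i$ and $t$. Consequently $\rho(G,\m)=R(\m)$.
\end{thm}

For the second direction we consider networks in which the informed agents are kept apart.

\begin{assumption}\label{apart}
Some agents, called experts, have the same precision $m$, and all the others are uninformed. In addition:\\
A1. Every two experts are at distance at least three.\\
A2. Every connected component of the graph that remains after the experts are deleted is adjacent to at most two experts.
\end{assumption}

Condition A2 always holds when there are two experts. Both conditions hold if one takes any connected graph on the experts and inserts two or more uninformed agents into each edge.

\begin{thm}\label{three}
For every $\Delta$ there is $m_0(\Delta)$ with the following property. If Assumption \ref{apart} holds, every expert has at most $\Delta$ neighbors, and $m\ge m_0(\Delta)$, then $\rho(G,\m)=m/4$.
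\end{thm}

The threshold $m_0(\Delta)$ does not depend on the number of experts. Since precision is proportional to the length of a period, the condition $m\ge m_0(\Delta)$ holds for any Brownian signal if actions are revised rarely enough.

\subsection{Informed Intermediaries}
An intermediary with signals of her own echoes her expert only when these signals cooperate. The next result shows that the probability of this event decays at a rate that does not grow with the experts' precision.

\begin{thm}\label{line}
Let $G$ be the line $1-2-3-4$, and let $\m=(m,\ell,\ell,m)$ with $m\ge\ell\ge1$. Then
\[
\rho(G,\m)\le\frac m4+2\ell+10 .
\]
\end{thm}

By Theorem \ref{two} and \eqref{Rk}, the same four agents, placed on a network of diameter at most two, learn at a speed of at least $(6-4\sqrt2)m\approx0.343m$. The line is therefore strictly slower whenever $m\ge22\ell+110$. Here every agent is informed, and tie-breaking plays no role.

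\subsection{The Value of a Link and the Cost of a Poor Network}
With two experts our results give the speed on every network.

\begin{cor}\label{link}
Suppose that two agents have precision $m\ge m_0(n)$ and the others are uninformed. The speed is $(6-4\sqrt2)m$ if the two agents are at distance at most two, and $m/4$ otherwise.
\end{cor}

Thus a new link that brings the two experts within distance two of each other raises the speed by about $37\%$, and every other link leaves it unchanged. With many experts the effect is larger.

\begin{cor}\label{four}
For every connected network and every profile, $\frac14R(\m)<\rho(G,\m)\le R(\m)$. The constant $\frac14$ cannot be improved.
\end{cor}

The constant is approached by a line on which every third agent is an expert. If one adds to this line a single uninformed agent who is linked to all the experts, the speed becomes $R(\m)$. An agent who has no information can therefore almost quadruple the speed of learning.

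\section{Future directions}

The following questions remain open.
\begin{itemize}
\item
Theorems \ref{three} and \ref{line} use the equality of the experts' precisions to balance the two sides of a disagreement. We expect informed intermediaries to absorb a small imbalance, so that the inefficient profiles contain an open set, but we have not proved this.
\item
We do not know the exact speed when an uninformed component is adjacent to three or more distant experts, or when the experts' precision is low.
\item
We considered myopic agents, mutual observation and Brownian signals. It would be interesting to characterize the efficient networks when the agents are forward-looking, when links are directed, or when the signals are L\'evy processes with jumps.
\end{itemize}

\section{Proofs}

\subsection{The Time-Dependent Cut-off}
To \emph{force} an agent means to replace her strategy by a prescribed sequence of actions, while the others keep their strategies.\footnote{Strategies are defined arbitrarily after histories of probability zero.} The forced play and the true play coincide as long as her strategy would have chosen the prescribed actions.

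A \emph{local history} $o$ of agent $i$, of length $t-1$, lists her actions and those of her neighbors in periods $1,\dots,t-1$. Let $A^i(o)$ be the event that her strategy, when fed with $o$, returns her actions in $o$. Let $B^i(o)$ be the event that her neighbors play as in $o$ when she is forced to play as in $o$. The first event depends only on her signals, and the second only on the signals of the others. Set
\[
g^i_\theta(o):=P_\theta(B^i(o)),\qquad S^i(o):=\log\big(g^i_H(o)/g^i_L(o)\big).
\]
The two probabilities vanish together, and we consider $S^i(o)$ only when they are positive.

\begin{lem}\label{cutoff}
On the event that the local history of length $t-1$ is $o$, the log-likelihood ratio of $\F^i_t$ is $X^i_t+S^i(o)$. Hence agent $i$ plays $H$ if $X^i_t>-S^i(o)$, and $L$ if $X^i_t<-S^i(o)$.
\end{lem}

\begin{proof}
By induction on the period, $o$ occurs if and only if both $A^i(o)$ and $B^i(o)$ occur. Given the state, $B^i(o)$ is independent of the signals of $i$. The likelihood of her information is therefore the likelihood of her signals multiplied by $g^i_\theta(o)$.
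\end{proof}

The next lemma allows us to pass from one state to the other.

\begin{lem}\label{change}
If $F\in\F^i_t$, then $P_\theta(F,\ a^i_s=\bt\text{ for some }s\ge t)\le P_{\bt}(F)$.
\end{lem}

\begin{proof}
Let $\tau$ be the first period $s\ge t$ with $a^i_s=\bt$. The event $F\cap\{\tau=s\}$ is in $\F^i_s$, and on it $\bt$ is at least as likely as $\theta$. Hence $P_\theta(F,\tau=s)\le P_{\bt}(F,\tau=s)$. Now sum over $s$.
\end{proof}

The third lemma says that an informed agent is unlikely to persist in an error while she observes something that is rare in the state she believes in.

\begin{lem}\label{run}
Suppose that $m_i>0$, $\lambda\in(0,1)$ and $t,w\ge1$. Let $F$ be the event that agent $i$ plays $\bt$ in all the periods $t,\dots,t+w$, and that her local history of length $t+w-1$ belongs to a given set. Then
\[
P_\theta(F)^{1+\lambda}\le\Big(P_\theta(a^i_t=\bt)\,e^{-(1-\lambda)m_iw}\Big)^{\lambda}P_{\bt}(F).
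\]
\end{lem}

\begin{proof}
Take $\theta=H$; the other case is symmetric. We omit the index $i$. Let $o$ range over the local histories in the given set in which the agent plays $L$ from period $t$ on, and let $\omega$ denote her first $t$ signals. Define a measure $\nu_\theta$ on pairs $(\omega,o)$ by
\[
\nu_\theta(d\omega,o):=\mathbf 1\{\omega\text{ is consistent with her first $t$ actions in }o\}\,P_\theta(d\omega)\,g_\theta(o).
\]
Then $d\nu_H/d\nu_L=e^z$, where $z:=X_t+S(o)$. Consider the play in which she follows her strategy through period $t$ and is then forced to play $L$. The measure $\nu_H$ is the law of $(\omega,o)$ in this play, restricted to a subset of $\{a_t=L\}$. Its total mass is thus at most $P_H(a_t=L)$.

Given $(\omega,o)$, let $\Gamma$ be the set of steps $(\xi_{t+1},\dots,\xi_{t+w})$ that keep $X$ below the cut-offs of Lemma \ref{cutoff} in periods $t+1,\dots,t+w$. Then $P_\theta(F)=\int P_\theta(\Gamma)\,d\nu_\theta$. Set $D:=\xi_{t+1}+\dots+\xi_{t+w}$. On $\Gamma$ we have $z+D<0$, so that
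\begin{equation}\label{run1}
P_H(\Gamma)=E_L[e^D;\Gamma]\le e^{-z}.
\end{equation}
The indicator of $\Gamma$ is non-increasing in each step, and $e^{\lambda D}$ is increasing. Two such functions of independent variables are negatively correlated (Harris (1960)). Using $e^{z+D}\le e^{\lambda(z+D)}$ on $\Gamma$, and then \eqref{mgf}, we obtain
\begin{equation}\label{run2}
P_H(\Gamma)\le e^{-(1-\lambda)z}E_L[e^{\lambda D};\Gamma]\le e^{-(1-\lambda)z}e^{-\lambda(1-\lambda)mw}P_L(\Gamma).
\end{equation}
Multiplying \eqref{run2} by the $\lambda$-th power of \eqref{run1} gives
\[
P_H(\Gamma)^{1+\lambda}\le e^{-z}e^{-\lambda(1-\lambda)mw}P_L(\Gamma).
\]
The integral of the right-hand side with respect to $\nu_H$ is $e^{-\lambda(1-\lambda)mw}P_L(F)$. By H\"older's inequality,
\[
P_H(F)^{1+\lambda}\le P_H(a_t=L)^\lambda\int P_H(\Gamma)^{1+\lambda}\,d\nu_H ,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{barrier}}
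By the Borel--Cantelli lemma, under $L$ all the agents eventually play $L$. There are countably many infinite action histories with this property, so one of them, $h$, has $P_L$-probability $p>0$. Let $t_0$ be a period from which all the actions in $h$ are $L$.

Let $A^i_t$ be the event that the strategy of $i$, when fed with $h$, returns her actions in $h$ through period $t$. The play follows $h$ through period $t$ if and only if $A^i_t$ occurs for every $i$. These events are independent given the state, so $\prod_iP_L(A^i_t)\ge p$. Set $D^i_t:=A^i_{t-1}\setminus A^i_t$. If $t\ge t_0$, and $D^i_t$ occurs together with $A^j_{t-1}$ for all $j\ne i$, then $a^i_t=H$. Therefore
\[
P_L(D^i_t)\le P_L(a^i_t=H)/p\le e^{-Rt+o(t)}.
\]

Fix an informed agent $i$. Choose $\lambda\in(0,1)$ and $r>1$ with $r\lambda^2m_i<R$. Let $Q$ be the law under which her first $t_1$ steps are distributed as under $L$, and the later steps are independent with law $N((2\lambda-1)m_i,2m_i)$. On the first $t>t_1$ steps, the $r$-th moment of $dQ/dP_L$ under $P_L$ is $e^{r(r-1)\lambda^2m_i(t-t_1)}$. By H\"older's inequality,
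\[
Q(D^i_t)\le\big(P_L(D^i_t)\,e^{r\lambda^2m_it}\big)^{1-1/r}.
\]
This bound is summable in $t$ and does not depend on $t_1$. Since $Q(A^i_{t_1})=P_L(A^i_{t_1})\ge p$, for large $t_1$ we have $Q(A^i_t)\ge p/2$ for every $t$. By the law of large numbers, $\frac1t\log(dP_H/dQ)$, computed on the first $t$ steps, converges $Q$-a.s.\ to $-(1-\lambda)^2m_i$. Hence $P_H(A^i_t)\ge e^{-(1-\lambda)^2m_it-o(t)}$. Letting $\lambda$ increase to $\min\{1,\sqrt{R/m_i}\}$, we get
\[
P_H(A^i_t)\ge\exp\big(-(\sqrt{m_i}-\sqrt R)_+^2\,t-o(t)\big).
\]
For an uninformed agent $A^i_t$ is the sure event, and the same bound holds. By \eqref{R}, under $H$ the play follows $h$ through period $t$ with probability at least $e^{-Rt-o(t)}$. For $t\ge t_0$ all the agents err in period $t$ on this event. \qed

\subsection{Distance Two}

\begin{proof}[\textbf{Proof of Theorem \ref{two}}]
Let $\mathcal A$ be the set of active agents, and set $x_i:=\sqrt{m_i}-\sqrt R>0$ for $i\in\mathcal A$. For $J\subseteq\mathcal A$ let $|x_J|:=(\sum_{i\in J}x_i^2)^{1/2}$. By \eqref{R}, $|x_{\mathcal A}|^2=R$. Define
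\[
\varepsilon_s:=\max_{i,\theta}P_\theta(a^i_s=\bt),\qquad M_T:=\max_{1\le s\le T}e^{Rs}\varepsilon_s .
\]
We will bound $M_T$ by a polynomial plus $M_T/2$. Below, constants denoted by $C$ do not depend on $T$.

\textbf{Step 1: Repeated errors spread to active neighbors.} Choose $\lambda\in(0,1)$ and $\gamma>0$ such that $\lambda((1-\lambda)m_k-R)\ge(1+\lambda)\gamma$ for every $k\in\mathcal A$. Let $k$ be active, let $j$ be a neighbor of $k$, and let $1\le w\le s<T$. Denote by $F$ the event that $k$ plays $\theta$ in all the periods $s+1-w,\dots,s+1$, and that $a^j_s=\bt$.

We have $P_\theta(F)\le\varepsilon_s\le M_Te^{-Rs}$. Lemma \ref{run}, applied to agent $k$ in state $\bt$, gives
\[
P_{\bt}(F)^{1+\lambda}\le\big(M_Te^{-Rs}e^{-((1-\lambda)m_k-R)w}\big)^\lambda M_Te^{-Rs}.
\]
Since $j$ observes $k$, the event $F$ is in $\F^j_{s+2}$. By Lemma \ref{change},
\begin{equation}\label{spread}
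P_\theta\big(F,\ a^j_{s'}=\bt\text{ for some }s'\ge s+2\big)\le P_{\bt}(F)\le M_Te^{-Rs}e^{-\gamma w}.
\end{equation}

\textbf{Step 2: The exceptional events.} Let $w_0,\dots,w_{n-1}$ be positive integers, to be chosen below. Set $T_0:=T$, $T_{d+1}:=T_d-5-w_d$, and $t:=T_n$, and assume that $T$ is so large that $t\ge1$. The \emph{$d$-th vote} of an agent is the action that she takes in at least two of the periods $T_d-5$, $T_d-3$, $T_d-1$. For $i\in\mathcal A$ define
\[
U^H_i:=\frac{m_it-X^i_t}{2t\sqrt{m_i}},\qquad U^L_i:=\frac{m_it+X^i_t}{2t\sqrt{m_i}}.
\]
Then $U^H_i+U^L_i=\sqrt{m_i}$, and under $P_\theta$ the variables $U^\theta_i$ are independent with law $N(0,1/2t)$. Let $\mathcal N_\theta$ be the event that at least one of the following occurs.
\begin{enumerate}
\item[(a)] $\sum_{i\in\mathcal A}(U^\theta_i)^2\ge R$.
\item[(b)] Some active agent $i$ plays $\bt$ in a period $s\ge t$, and $U_i^{\bt}\ge\sqrt R$.
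\item[(c)] For some $d<n$, some active agent $k$ plays $\theta$ in all the periods $s\ge T_{d+1}$, while the $d$-th vote of $k$ or of one of her neighbors is $\bt$.
\end{enumerate}
Markov's inequality for $\exp((t-1)\sum_i(U_i^\theta)^2)$ bounds the $P_\theta$-probability of (a) by $e^Rt^{n/2}e^{-Rt}$. By Lemma \ref{change}, the probability of (b) is at most $ne^{-Rt}$.

In (c) the vote cannot be that of $k$ herself. Some neighbor of $k$ thus plays $\bt$ in a period $s\in\{T_d-5,T_d-3\}$ and again in a period $s'\ge s+2$. By \eqref{spread}, for a given $d$ the probability of (c) is at most $2n^2M_Te^{-R(T_d-5)}e^{-\gamma w_d}$. The difference $T-T_d$ depends only on $w_0,\dots,w_{d-1}$. Given $\delta>0$, we can therefore choose $w_0,w_1,\dots,w_{n-1}$ successively, independently of $T$, so that for both states
\begin{equation}\label{small}
P_\theta(\mathcal N_\theta)\le(CT^{n/2}+\delta M_T)e^{-RT}.
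\end{equation}

\textbf{Step 3: What an agent infers from the votes.} For distinct $i,k\in\mathcal A$, fix a neighbor $c(i,k)$ of $i$ who is either $k$ or a neighbor of $k$. This is possible because their distance is at most two. For $d<n$ and $i\in J\subseteq\mathcal A$, define
\[
F^\theta_{d,J,i}:=\big\{\text{the $d$-th vote of $c(i,k)$ is $\theta$ for all }k\in\mathcal A\setminus J\big\}\cap\big\{U_i^{\bt}\ge|x_J|\big\}.
\]
This event is in $\F^i_{T_d}$. We claim that it is contained in $\mathcal N_{\bt}$.

Suppose that it occurs, and that parts (b) and (c) of $\mathcal N_{\bt}$ do not. Since (c) fails, every $k\in\mathcal A\setminus J$ plays $\theta$ in some period $s\ge T_{d+1}\ge t$. Since (b) fails, $U^\theta_k<\sqrt R$, that is, $U_k^{\bt}>x_k$. Hence
\[
\sum_{k\in\mathcal A}(U^{\bt}_k)^2\ge|x_J|^2+|x_{\mathcal A\setminus J}|^2=R,
\]
which is part (a) of $\mathcal N_{\bt}$. This proves the claim.

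Let $\mathcal N'_\theta$ be the event that, for some $(d,J,i)$, the event $F^\theta_{d,J,i}$ occurs and $i$ plays $\bt$ in some period $s\ge T_d$. By the claim and Lemma \ref{change},
\begin{equation}\label{small2}
P_\theta(\mathcal N'_\theta)\le n^22^nP_{\bt}(\mathcal N_{\bt}).
\end{equation}

\textbf{Step 4: Outside $\mathcal N_\theta\cup\mathcal N'_\theta$ no active agent plays $\bt$ in period $T$.} Suppose that one does. Let $J_d$ be the set of active agents who play $\bt$ in some period $s\ge T_d$. Then $\emptyset\ne J_0\subseteq\dots\subseteq J_n$, so $J_d=J_{d+1}=:J$ for some $d<n$.

Let $i\in J$. Every $k\in\mathcal A\setminus J$ plays $\theta$ from period $T_{d+1}$ on. Since (c) fails, the $d$-th vote of $c(i,k)$ is $\theta$. Since $\mathcal N'_\theta$ fails, we must have $U_i^{\bt}<|x_J|$. Equivalently, $U_i^\theta>x_i+b$, where $b:=\sqrt R-|x_J|\ge0$. Using $\sum_{i\in J}x_i\ge|x_J|$, we obtain
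\[
\sum_{i\in J}(U^\theta_i)^2>|x_J|^2+2b|x_J|+b^2=R.
\]
Thus (a) occurs, a contradiction.

\textbf{Step 5: Conclusion.} Fix an active agent $i$. By \eqref{imitation}, $\varepsilon_{T+n}\le2e^i_T$. Step 4, \eqref{small} and \eqref{small2} now yield
\[
e^{R(T+n)}\varepsilon_{T+n}\le2e^{Rn}(1+n^22^n)(CT^{n/2}+\delta M_T).
\]
Choose $\delta$ so that the coefficient of $M_T$ is $\frac12$. Since $M_T$ is non-decreasing, it follows that $M_T\le CT^{n/2}+\frac12M_T$ for every $T$, with a larger constant $C$. This is the required bound. The equality $\rho(G,\m)=R$ follows from Proposition \ref{barrier}.
\end{proof}

\subsection{Distance Three}
We use two known results. The first is Ville's inequality: a non-negative martingale with mean $1$ ever reaches the level $y$ with probability at most $1/y$. The second is a ballot estimate (see, e.g., A\"{\i}d\'ekon and Shi (2014), Section 2). If $(Z_s)$ is a random walk with standard Gaussian steps, there is a constant $K_0$ such that for all $a,b\ge0$ and $t\ge1$,
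\begin{equation}\label{ballot}
\Pr\Big(\min_{s\le t}Z_s\ge-a,\ b\le Z_t+a\le b+1\Big)\le K_0(1+a)(1+b)t^{-3/2}.
\end{equation}

\begin{lem}\label{walk}
There is an absolute constant $K$ such that for every precision $m\ge1$, every $y\ge0$ and every $t\ge1$,
\begin{align}
P_L(X_s\ge-y\text{ for all }1\le s\le t)&\le K(1+y)e^{y/2}\,t^{-3/2}e^{-mt/4},\label{up}\\
b_t:=P_L(X_s\ge1\text{ for all }1\le s\le t)&\ge(Km)^{-1}t^{-3/2}e^{-mt/4}.\label{low}
\end{align}
\end{lem}

\begin{proof}
Let $Q$ be the law under which the steps are independent with law $N(0,2m)$. On the first $t$ steps, $dP_L/dQ=e^{-X_t/2-mt/4}$. Apply \eqref{ballot} to $Z=X/\sqrt{2m}$, with $a=y/\sqrt{2m}\le y$ and $b=0,1,2,\dots$. The left-hand side of \eqref{up} is then at most
\[
e^{y/2-mt/4}\,K_0(1+y)\,t^{-3/2}\sum_{b\ge0}(1+b)e^{-b/\sqrt2}.
\]

For \eqref{low}, consider the event that $\xi_1\in[1,2]$, and that the next $t-1$ steps have non-negative partial sums and a total in $[0,1]$. On this event $1\le X_s$ for all $s\le t$, and $X_t\le3$. The condition on $\xi_1$ has $Q$-probability at least $c/\sqrt m$, where $c>0$ is an absolute constant. If $t\ge2$, the total of the other steps lies in $[0,1]$ with $Q$-probability at least $c/\sqrt{mt}$. A sequence with a non-negative total has a cyclic shift whose partial sums are all non-negative: start right after the smallest partial sum (cf.\ Spitzer (1956)). The condition on the partial sums thus costs a factor of at most $t$. Hence $b_t\ge e^{-3/2}c^2m^{-1}t^{-3/2}e^{-mt/4}$.
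\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{three}}]
By a \emph{component} we mean a connected component of the graph of uninformed agents. Two experts are \emph{linked} if they are adjacent to the same component. By A2, each expert is linked to at most $\Delta$ others. All the arguments below remain valid when $H$ and $L$ are interchanged.

The actions in a component are deterministic functions of the earlier actions of the experts adjacent to it. Let $u$ be a neighbor of an expert $i$, and let $k$ be the other expert adjacent to the component of $u$, if there is one. By A1, $u$ is not adjacent to $k$. Her local history of length $t-1$ is therefore determined by the actions of $i$ through period $t-1$ and those of $k$ through period $t-2$. We prove the following statement by induction on $t\ge2$.

\smallskip
\noindent$(E_t)$ \emph{For all such $i,u,k$: if $i$ takes the same action in periods $1,\dots,t-1$, and $k$ takes the same action in periods $1,\dots,t-2$, then in period $t$ agent $u$ takes the action of $i$.}
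\smallskip

Let $C_\theta(i)$ be the event that $i$ and all the experts linked to her play $\theta$ in every period. By \eqref{imitation}, if $m_0(\Delta)\ge1$ is large enough, then
\begin{equation}\label{half}
P_\theta(C_\theta(i))\ge1-(\Delta+1)\sum_{t\ge1}e^{-mt/4}\ge\tfrac12 .
\end{equation}

\textbf{Step 1: An upper bound on a long error.} Force the expert $i$ to play $H$, and let $S_s$ be the value of $S^i$ at her local history of length $s-1$. The process $(e^{S_s})$ is the likelihood ratio of the actions that she observes in the forced play. It is thus a $P_L$-martingale with $S_1=0$, and it is independent of $X^i$. By Ville's inequality, $\Psi:=\sup_sS_s$ satisfies $P_L(\Psi\ge y)\le e^{-y}$.

If in the true play $i$ plays $H$ in periods $1,\dots,t$, then by Lemma \ref{cutoff} we have $X^i_s\ge-\Psi$ for all $s\le t$. Since $E_L[(1+\Psi)e^{\Psi/2}]\le\int_0^\infty(1+y)e^{-y/2}dy=6$, inequality \eqref{up} gives
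\begin{equation}\label{longup}
P_L(i\text{ plays $H$ in periods }1,\dots,t)\le6K\,t^{-3/2}e^{-mt/4}.
\end{equation}

\textbf{Step 2: A lower bound on a hidden error.} Let $r\ge1$, and suppose that $(E_s)$ holds for $2\le s\le r$. We claim that for every expert $k$,
\begin{equation}\label{longlow}
P_H\left(\begin{array}{l}k\text{ plays $L$ in periods }1,\dots,r,\text{ and all the experts}\\ \text{linked to $k$ play $H$ in periods }1,\dots,r+1\end{array}\right)\ge\frac{b_r}2 .
\end{equation}
Let $W$ be the event that all the experts linked to $k$ always play $H$ when $k$ is forced to play $H$. It contains $C_H(k)$, so $P_H(W)\ge\frac12$, and it does not depend on the signals of $k$.

Suppose that $W$ occurs, and force $k$ to play $L$ instead. Then all the other experts take the same actions as before through period $r+1$. Indeed, suppose that they did so before some period $s\le r+1$. Nothing has changed in the components that are not adjacent to $k$. In a component that is adjacent to $k$ and to another expert, the neighbors of that expert play $H$ in periods $2,\dots,s-1$ in both plays, by $(E_2),\dots,(E_r)$. Their actions in period $1$ are fixed. Thus every expert other than $k$ has the same information in period $s$ in the two plays, and takes the same action.

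It follows, again by $(E_2),\dots,(E_r)$, that on $W$ the neighbors of $k$ play $L$ in periods $2,\dots,r$ when she is forced to play $L$. She has the same local history on $C_L(k)$. By \eqref{half}, along this history $g^k_L\ge\frac12$, and so $S^k\le\log2<1$. By Lemma \ref{cutoff}, if $X^k_s\le-1$ for all $1\le s\le r$, her strategy chooses the forced actions through period $r$. This event has $P_H$-probability $b_r$, and it is independent of $W$. This proves \eqref{longlow}.

\textbf{Step 3: The induction.} Suppose that $(E_s)$ holds for $2\le s<t$. Let $i$ play $H$ in periods $1,\dots,t-1$, let $k$ take a constant action in periods $1,\dots,t-2$, and let $o$ be the resulting local history of $u$. Since $o$ includes the actions of $i$, by \eqref{longup},
\[
P_L(o)\le6K(t-1)^{-3/2}e^{-m(t-1)/4}.
\]
If $t=2$, or $k$ does not exist, or the action of $k$ is $H$, then $o$ occurs on $C_H(i)$, and $P_H(o)\ge\frac12$. Otherwise, \eqref{longlow} with $r=t-2$ and \eqref{low} give
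\[
P_H(o)\ge(2Km)^{-1}(t-2)^{-3/2}e^{-m(t-2)/4}.
\]
In both cases $P_L(o)/P_H(o)\le K'me^{-m/4}$ for an absolute constant $K'$. This is less than $1$ if $m_0(\Delta)$ is large enough. Agent $u$ is uninformed, so she strictly prefers $H$. This proves $(E_t)$.

Inequality \eqref{longlow} therefore holds for every $r$, and $e^k_r\ge b_r/4$ for every expert $k$. By \eqref{low} the speed is at most $m/4$, and by \eqref{imitation} it is at least $m/4$.
\end{proof}

\subsection{Informed Intermediaries}

\begin{proof}[\textbf{Proof of Theorem \ref{line}}]
All the agents are informed, so every finite action history has positive probability, and the strategies are given by Lemma \ref{cutoff}. By induction on the period, the play is invariant under the map that reverses the line, changes the sign of the signals, and interchanges $H$ and $L$.

Let $G_t$ be the event that agent 2 plays $H$ in periods $1,\dots,t$ when agent 3 is forced to play $L$. Let $G'_t$ be the event that agent 3 plays $L$ in these periods when agent 2 is forced to play $H$. The first depends on the signals of agents 1 and 2, and the second on those of agents 3 and 4. On $G_t\cap G'_t$ the two intermediaries disagree in this way in the true play. By the symmetry,
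\[
\alpha_t:=P_L(G_t)=P_H(G'_t),\qquad\beta_t:=P_H(G_t)=P_L(G'_t),
\]
and therefore
\begin{equation}\label{wall}
P_L(a^2_t=H)\ge\alpha_t\beta_t .
\end{equation}
Set $s_t:=\log(\beta_t/\alpha_t)$ and $s_0:=0$.

\textbf{Step 1: A bound on $\beta_t$.} Force agent 2 to play $H$. Let $\Lambda_t$ be the log-likelihood ratio of her signals through period $t$ together with the actions of agent 1 before period $t$. Let $\Sigma_t$ be the log-likelihood ratio of the actions of agent 3 before period $t$. The two sides are independent given the state. Hence, as long as agent 2 has played $H$, her log-likelihood ratio in period $t$ is $\Lambda_t+\Sigma_t$. On $G'_{t-1}$ we have $\Sigma_t=-s_{t-1}$, and so
\begin{equation}\label{rec}
G_t=G_{t-1}\cap\{\Lambda_t>s_{t-1}\}.
\end{equation}
In particular $s_t>s_{t-1}$ for every $t\ge1$.

Write $\Lambda_t=\Lambda^-_t+\xi^2_t$, where $\xi^2_t$ is her last step and $\Lambda_t^-$ is the log-likelihood ratio of the rest of this information, which determines $G_{t-1}$. Then
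\[
P_H\big(G_{t-1},\ \Lambda^-_t\le s_{t-1}-\log2\big)\le\tfrac12e^{s_{t-1}}\alpha_{t-1}=\tfrac12\beta_{t-1}.
\]
The step $\xi^2_t$ is independent of the rest, and since $\ell\ge1$ it exceeds $\log2$ with $P_H$-probability at least $\frac12$. By \eqref{rec}, $\beta_t\ge\beta_{t-1}/4$, and hence $\beta_t\ge4^{-t}$.

\textbf{Step 2: A bound on the cut-offs of agent 1.} Fix a large $t$, and split $G_t$ according to the sequence $h$ of actions of agent 1 in periods $1,\dots,t-1$. Each part has the form $A_h\cap V_h$, where $A_h$ depends on the signals of agent 1 and $V_h$ on those of agent 2. By Step 1 there is $h$ with
\[
P_H(A_h)\,P_H(V_h)\ge8^{-t}.
\]
By the Cauchy--Schwarz inequality and \eqref{mgf},
\begin{equation}\label{V}
P_L(V_h)\ge P_H(V_h)^2e^{-2\ell t}\ge8^{-2t}e^{-2\ell t}.
\end{equation}

The process $(e^{-\Sigma_r})$ is a $P_H$-martingale, and $\Sigma_1=0$. By Ville's inequality, with $P_H$-probability at least $1-e^{-s_1}>0$ we have $\Sigma_r\ge-s_1$ for all $r$. This event is independent of $V_h$. Suppose that both occur and that agent 1 is forced to play $h$. By \eqref{rec} and the monotonicity of $(s_r)$, we have $\Lambda_r+\Sigma_r>0$ for all $r\le t$, so agent 2 plays $H$ throughout. Along this local history of agent 1 we thus have $g^1_H\ge(1-e^{-s_1})8^{-t}$. By Lemma \ref{cutoff}, all her cut-offs along it are at most
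\[
\bar c:=t\log8-\log(1-e^{-s_1}).
\]

\textbf{Step 3: A bound on $\alpha_t$.} Let $\tau$ be the last period in which $h$ prescribes $L$, with $\tau=0$ if there is none. Let $\sigma$ be the first period in $\{\tau+1,\dots,t-1\}$ in which $X^1$ exceeds $\bar c$, with $\sigma=t-1$ if there is none. Let $D$ be the event that through the stopping time $\sigma$ the signals of agent 1 are consistent with $h$, and none of her steps exceeds $t^{3/4}$. For large $t$,
\[
P_H(D)\ge P_H(A_h)-tP_H(\xi^1_1>t^{3/4})\ge\tfrac12 8^{-t}.
\]
On $D$ we have $X^1_\tau\le\bar c$, and so $X^1_\sigma\le\bar c+t^{3/4}$. Hence
\[
P_L(D)\ge e^{-\bar c-t^{3/4}}P_H(D)\ge8^{-2t}e^{-o(t)}.
\]
If $D$ occurs and $X^1$ does not fall below $X^1_\sigma$ in periods $\sigma+1,\dots,t-1$, then $A_h$ occurs. By the strong Markov property and \eqref{low},
\[
P_L(A_h)\ge P_L(D)\,b_t\ge8^{-2t}e^{-mt/4-o(t)}.
\]
Together with \eqref{V}, this gives $\alpha_t\ge8^{-4t}e^{-(m/4+2\ell)t-o(t)}$. By \eqref{wall} and Step 1, the speed is at most $m/4+2\ell+4\log8+\log4$, and $4\log8+\log4<10$.
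\end{proof}

\subsection{The Characterization and its Applications}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Corollary \ref{link}}]
If the diameter is at most two, Theorem \ref{two} applies to every profile, so $G$ is efficient.

Now let two agents have precision $m\ge m_0(n)$, and let the others be uninformed. By \eqref{Rk}, $R=(6-4\sqrt2)m>m/4$. If the two agents are at distance at most two, the speed is $R$ by Theorem \ref{two}. Otherwise Assumption \ref{apart} holds, and the speed is $m/4$ by Theorem \ref{three}. This proves the corollary, and shows that a network of diameter at least three is not efficient.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{four}}]
By \eqref{imitation} and \eqref{R}, $\rho(G,\m)\ge\max_im_i/4>R(\m)/4$. The upper bound is Proposition \ref{barrier}.

Consider the line with $3k-2$ agents, in which agents $1,4,\dots,3k-2$ have precision $m=m_0(2)$ and the others are uninformed. By Theorem \ref{three} and \eqref{Rk}, the ratio $\rho(G,\m)/R(\m)$ equals $(1+\sqrt k)^2/4k$, which tends to $\frac14$ as $k\to\infty$.
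\end{proof}

\end{document}
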